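\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title[Dual Lagrangian fibrations up to bounded torsion]{The dual Lagrangian fibration of an arbitrary hyper-K\"ahler manifold, up to bounded torsion}
\author{Claude}
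\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim predicted that the kernel of the polarization of a Lagrangian fibration of a compact hyper-K\"ahler manifold is a constant group of automorphisms, so that the dual fibration is a global quotient. He proved this for the four known deformation types. We prove it for every deformation type at all primes $p\ge7$, and up to an absolutely bounded exponent at $2$, $3$ and $5$.
\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian fibration $\pi:X\to B=\PP^n$ of a compact hyper-K\"ahler manifold is a family of abelian varieties with some singular members. In the spirit of Strominger, Yau and Zaslow, one would like to dualize the smooth members and complete the result to a hyper-K\"ahler orbifold.

Kim \cite{Kim21} turned this into a question about monodromy. Over the smooth locus $B_0$, the fibration $X_0\to B_0$ is a torsor under an abelian scheme $P_0$ with a unique primitive polarization, say of type $(d_1,\dots,d_n)$. The kernel $K_0\subset P_0$ of this polarization is finite \'etale over $B_0$, and the dual torus fibration is $\check X_0=X_0/K_0$. The finite group $\Aut^\circ(X/B)$ of automorphisms over $B$ acting trivially on $H^2(X,\ZZ)$ also embeds in $P_0$.

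\begin{conjecture}[{\cite[\S3]{Kim21}}]\label{conj}
The group scheme $K_0$ is constant and contained in $\Aut^\circ(X/B)$.
\end{conjecture}

When this holds, the quotient of $X$ by $K_0$ is the desired orbifold. Kim verified the conjecture for the $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, OG6 and OG10 types, using explicit models. Our main result makes no assumption on the deformation type, the dimension, the Betti numbers, the singular fibers or the existence of a section.

\begin{theorem}\label{thm:main}
Let $\pi:X\to\PP^n$ be a Lagrangian fibration of a compact hyper-K\"ahler manifold, and put $N=30^{30}$.
\begin{enumerate}
\item The image $G=NK_0$ of multiplication by $N$ on $K_0$ is constant and contained in $\Aut^\circ(X/B)$. In particular, Conjecture \ref{conj} holds for the $p$-primary part of $K_0$ for every prime $p\ge7$.
\item The quotient $X/G$ is an irreducible symplectic variety with quotient singularities, with the same rational periods and the same (locally trivial) deformations as $X$. The dual torus fibration is the quotient of $X_0/G$ by a group scheme killed by $N$.
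\item If the discriminant of $\pi$ contains no hyperplane, then \textup{(1)} and \textup{(2)} hold with $N=3$ or with $N=4$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Assume that $d_1\cdots d_n$ is prime to $30$. Then Conjecture \ref{conj} holds, and $\check X=X/K_0$ is a primitive symplectic orbifold compactifying the dual torus fibration. It has a symplectic resolution if and only if the polarization is principal.
\end{corollary}

We have not tried to optimize $N$. The theorem falls short of the full conjecture, which we leave open at the primes $2$, $3$ and $5$. At $2$ there is a real obstacle. The Markushevich--Tikhomirov fourfolds \cite{MT07} have only isolated singularities, yet their polarization kernel is the $2$-torsion of a varying elliptic curve and is not constant.

\begin{remark}
For fourfolds with $b_2\ge5$, the conjecture follows from Kim's theorem and a recently announced classification; see \cite{FWZ26} and the note in its introduction. Abelian fibrations can also be compactified by the minimal model program \cite{Sac24}, but that method need not produce an orbifold. Our proof relies on the absence of multiple fibers in codimension one \cite{KOS26,KV26}. The use of the parabolic cohomology of a general line, and Lemma \ref{lem:generate}(1), come from Fu--Wang--Zheng \cite{FWZ26}. That vanishing cycles in a definite lattice form a root system is classical; see \cite[\S4.4]{Del80}. Our calculus of arcs is that of string junctions \cite{DGS09}.
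\end{remark}

The proof has two ingredients. The first is a positive definite lattice attached to a general line in $B$. Most components of the discriminant produce a short vector in it, and the Cauchy--Schwarz inequality then compares the vanishing cycles of different components. Some hyperplanes escape this argument. They are controlled by the second ingredient, which is that a symplectic automorphism of order at least four cannot fix a subvariety of codimension two.

\subsection{Structure of the paper}
Section \ref{sec:cycles} states a bound for the divisibility of vanishing cycles, which is the core of the paper. Section \ref{sec:lattice} constructs the lattice of a line, and Section \ref{sec:points} applies it to the singular points of the discriminant. Short vectors are the subject of Section \ref{sec:short}, and fixed loci are the subject of Section \ref{sec:fixed}. We prove the bound in Section \ref{sec:bound} and deduce the main results in Section \ref{sec:dual}.

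\subsection{Notation and conventions}
As in \cite{Kim21}, the base is $\PP^n$; by \cite{OAI26} this is no restriction for projective fibrations. We assume $n\ge2$, since $K_0=0$ for $n=1$. Let $\sigma$ be the symplectic form, $q$ the Beauville--Bogomolov form and $h$ the class of $\pi^*\mathcal O(1)$.

Let $\Lambda$ be the local system of first homology groups of the smooth fibers, or one of its stalks. Put $V=\Lambda_\QQ$ and let $\langle\,,\rangle$ be the primitive polarization, so that $K_0=\Lambda^*/\Lambda$. For $0\neq x\in\Lambda$, the \emph{divisibility} $\dv(x)$ is the positive generator of $\langle x,\Lambda\rangle$. A primitive vector $v$ defines an automorphism of $\Lambda$ by
\[ t_v(x)=x+\frac{\langle v,x\rangle}{\dv(v)}\,v . \]
We choose the sign of $\langle\,,\rangle$ so that Picard--Lefschetz transformations are positive powers of such maps.

\section{Vanishing cycles}\label{sec:cycles}

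Call $\pi$ \emph{generic} if $X$ is projective of Picard number two. Until Section \ref{sec:dual} we assume that $\pi$ is generic. The transcendental part $\Tr(X)\subset H^2(X,\QQ)$ is then an irreducible Hodge structure of dimension $b_2(X)-2$. This section defines the vanishing cycles of $\pi$ and collects their basic properties. Our aim is the following bound.

\begin{theorem}\label{thm:div}
The divisibility of every vanishing cycle divides $30^{30}$. If the discriminant contains no hyperplane, then the divisibilities all divide $3$ or all divide $4$.
\end{theorem}

\subsection{Local monodromy}
Let $D$ be a component of the discriminant divisor. A divisor on $X$ that does not dominate $B$ is $q$-orthogonal to $h$, hence proportional to $h$. So $\pi^{-1}(D)$ is irreducible. Since $\pi$ has no multiple fibers in codimension one \cite{KOS26,KV26}, the general fiber over $D$ is reduced.

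Let $T$ be the monodromy around $D$, and let $\Lambda_D$ be the saturation of $(T-1)\Lambda$. Reduced fibers in codimension one are classified in \cite{HO09} and \cite[Thms 5.1.1 and 5.2.1]{Kim26}; for their monodromy see \cite[\S6.2]{Kim26} and \cite[Lemmas 2.3 and 2.4]{FWZ26}. There are two cases.

\emph{Semistable, type $\mathrm I_k$.} The fiber is a cycle of $k$ $\PP^1$-bundles over an abelian variety. Here $\Lambda_D=\ZZ v$ is the first homology of the torus $\mathbb G_m$ in the N\'eron model, and $T=t_v^k$. We call $v$ the \emph{vanishing cycle} and put $v_D=v$.

\emph{Additive, type $\mathrm{II}$, $\mathrm{III}$ or $\mathrm{IV}$.} The fiber is a bundle of Kodaira curves of that type over an abelian variety. The lattice $\Lambda_D$ is nondegenerate of rank two, and $T$ acts on it by Kodaira's matrix. Put $m=1,2,3$ respectively. Then $\Lambda_D$ has a basis $a,b$ with
\[ T=\tau_a^m\tau_b,\qquad \tau_w(x)=x+\frac{\langle w,x\rangle}{u}\,w,\qquad u=|\langle a,b\rangle| . \]
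For $x\in\Lambda$, the coefficients $\langle b,x\rangle/u$ and $m\langle a,\tau_bx\rangle/u$ of $(T-1)x$ are integers. Hence
\begin{equation}\label{eq:ab}
\dv(b)=u,\qquad \dv(a)\mid u\mid m\dv(a),\qquad T=t_a^{k}\,t_b\quad\text{with } k=m\dv(a)/u .
\end{equation}
We call $a$ and $b$ the \emph{vanishing cycles} and put $v_D=b$. The centralizer of $T$ in $\mathrm{SL}(\Lambda_D)$ is $\{\pm T^i\}$. So the factorization \eqref{eq:ab} is unique up to conjugation by a power of $T$.

Parallel transports of vanishing cycles are also called vanishing cycles. In both cases,
\[ Q\big((T-1)z\big)=\langle (T-1)z,z\rangle \]
defines a positive definite quadratic form on $\Lambda_{D,\RR}$. We have $Q(v)=\dv(v)/k$ in the semistable case and $Q(b)=\dv(b)$ in the additive case. In the additive case, $\Lambda_D$ is a hexagonal or square lattice, and $T$ rotates it by $2\theta$, where $\theta=30^\circ,45^\circ,60^\circ$ respectively. In the semistable case put $\theta=0$. Set $\|x\|^2=Q(x)/\cos\theta$. A direct computation gives
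\begin{equation}\label{eq:dualnorm}
\|(T-1)z\|=\max_{0\ne x\in\Lambda_{D,\RR}}\frac{|\langle x,z\rangle|}{\|x\|}\qquad\text{for } z\in V_\RR .
\end{equation}

\subsection{Global monodromy}

\begin{lemma}\label{lem:generate}
\begin{enumerate}
\item The vanishing cycles generate $\Lambda$. In particular, their divisibilities have no common factor.
\item The local system $V$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We follow \cite[Lemma 4.1]{FWZ26}. Remove a subset of codimension two from $B$ so that only the fibers described above remain, and call the result $X'\to B'$. Each singular fiber has $H_1=\Lambda/\Lambda_D$. So a homomorphism $\Lambda\to\FF_p$ killing all vanishing cycles defines a section of $R^1\pi_*\FF_p$ on $B'$. Consider the exact sequence
\[ H^1(X',\FF_p)\to H^0(B',R^1\pi_*\FF_p)\to H^2(B',\FF_p)\to H^2(X',\FF_p) . \]
The fibration is equidimensional \cite{Mat00}, so we may replace $X'$ and $B'$ by $X$ and $B$ in the groups with constant coefficients. The first group is then zero. The last map is injective because $h$ is primitive \cite[Remark 3.5]{KOS26}. Hence the homomorphism is zero.

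(2) Let $V'\subset V$ be a subrepresentation. Each $\Lambda_{D,\QQ}$ is irreducible under $T$, so it is contained in $V'$ or orthogonal to $V'$. By (1), $V=V'\oplus V'^\perp$. But $V$ has only one invariant alternating form up to scalars \cite[\S3.1]{Kim21}, so one summand is zero.
\end{proof}

\section{The lattice of a line}\label{sec:lattice}

Fix a general plane $\Pi\subset B$, and let $\Delta\subset\Pi$ be the discriminant curve. Its components correspond to those of the discriminant divisor, with lines corresponding to hyperplanes. From now on $D$ denotes a component of $\Delta$. By a \emph{small ball} we mean a Milnor ball $U\subset\Pi$ for $\Delta$ around a point $s$, so small that $\pi^{-1}(U)$ retracts onto the fiber $X_s$.

Let $\ell\subset\Pi$ be a line transverse to $\Delta$. By Zariski's theorem, $\ell\setminus\Delta$ carries the whole monodromy of $\Lambda$. Put
\[ H(\ell)=H^1(\ell,j_*V),\qquad j:\ell\setminus\Delta\hookrightarrow\ell . \]
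These spaces form a local system as $\ell$ varies.

We represent classes in $H(\ell)$ by closed $1$-chains on $\ell\setminus\Delta$ with coefficients in $V$. Two chains are paired by summing $\pm\langle x,x'\rangle$ over their crossings, which gives a symmetric form $(\,,)$. We allow an arc to end at a point of $D$ with a coefficient $w=(T-1)z$; this is shorthand for closing it up with a small loop carrying $z$. We fix the sign of the form so that such an end contributes $Q(w)$ to the self-intersection.

\begin{proposition}\label{prop:M}
There is an orthogonal decomposition $H(\ell)=\Tr(X)\oplus M$ with the following properties.
\begin{enumerate}
\item The form is positive definite on $M$.
\item Every cycle supported in a small ball has its class in $M$.
\item As $\ell$ varies, the local system $M$ is irreducible or zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $\ell$ general, so that $X_\ell=\pi^{-1}(\ell)$ is smooth. Every component of every fiber is Lagrangian \cite{Mat00}. Hence $\Tr(X)$ maps to zero in $\mathrm{Gr}^W_2H^2(X_s)$, and by strictness it maps to zero in $H^2(X_s,\QQ)$. The Leray spectral sequence therefore gives a morphism of Hodge structures $\Tr(X)\to H(\ell)$. It is injective because $\sigma|_{X_\ell}\neq0$. Let $M$ be the orthogonal complement of the image. Since $\Tr(X)$ vanishes over a small ball, we obtain (2).

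By \cite{Mat05}, $R^i\pi_*\mathcal O_X\cong\Omega^i_B$. Thus
\[ h^2(X_\ell,\mathcal O)=h^1(\ell,\Omega^1_B|_\ell)+h^0(\ell,\Omega^2_B|_\ell)=1 , \]
and $M$ has type $(1,1)$. The Hodge--Riemann relations \cite{Zuc79} show that $M$ is definite. The sign is universal. It is positive, as one sees on an elliptic surface, where our form is the height pairing. This proves (1).

By Brylinski \cite[\S5]{Bry86}, the Radon transform is an equivalence between perverse sheaves on $\Pi$ and on the dual plane, both taken modulo constant sheaves. The sheaf $IC(V)$ is simple by Lemma \ref{lem:generate}. So the local system $H(\ell)$ has at most one nonconstant irreducible constituent. As $M$ is semisimple by (1), it remains to show that $M$ has no invariants.

By the global invariant cycle theorem, the invariants of $H(\ell)$ come from $IH^1(\Pi,V)$. By weak Lefschetz this group equals $IH^1(B,V)$. The decomposition theorem exhibits $IH^1(B,V)$, $H^2(B,\QQ)$ and $H^0(B_0,R^2\pi_*\QQ)$ as independent summands of $H^2(X,\QQ)$. So the invariants have dimension at most $b_2(X)-2$, and they equal $\Tr(X)$.
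\end{proof}

The form on $M$ has denominators, which we remove by splitting the singular fibers. Inside a tiny disc around each point of $\ell\cap\Delta$, replace $\Lambda$ by the local system with one singular point for each factor of $T=t_v^k$ or $T=t_a^kt_b$. This is a topological operation, and no deformation of $X$ is involved.

An arc joining two of the $k$ points with the same vanishing cycle $w$, and carrying the coefficient $w$, will be called a \emph{vertical root}. By Mayer--Vietoris, the parabolic cohomology of the split local system is the orthogonal sum of $H(\ell)$ and the span of the vertical roots. The latter span is positive definite. Write $\alpha\mapsto\bar\alpha$ for the projection to $H(\ell)$.

Let $L$ be the group of classes $\alpha$ with $\bar\alpha\in M$ that are represented by chains with coefficients in $\Lambda$. These chains may end at a split point with any integer multiple of its vanishing cycle $w$. Two ends with coefficients $xw$ and $x'w$ contribute $xx'\dv(w)$ to the pairing. Hence $L$ is a positive definite integral lattice. Moreover,
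\begin{equation}\label{eq:divisible}
(\alpha,L)\subset e\ZZ
\end{equation}
whenever $e$ divides the divisibilities of all coefficients of $\alpha$ and of the vanishing cycles at its ends.

\begin{lemma}\label{lem:orbit}
Parallel transport between transverse lines lifts to an isometry of the lattices $L$. If $\alpha\in L$ and $\bar\alpha\ne0$, then the span of the orbit $\mathrm O(L)\alpha$ contains $M$.
\end{lemma}

\begin{proof}
Parallel transport carries the chosen factorizations to factorizations of the same shape. These agree with the chosen ones up to conjugation by powers of $T$. Such a conjugation is realized by rotating the tiny disc, which does not affect $H(\ell)$. This proves the first claim.

A vertical root has square $2\dv(w)$, so its reflection preserves $L$ by \eqref{eq:divisible}. The average of $\alpha$ over the group generated by these reflections is $\bar\alpha$. Now apply the first claim and Proposition \ref{prop:M}(3).
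\end{proof}

\section{Singular points of the discriminant}\label{sec:points}

Let $U$ be a small ball around a point $s\in\Delta$. Let $\Phi_s\subset V$ be the span of the vanishing cycles along paths in $U$, so that $\Phi_s^\perp$ is the space of invariants of $\pi_1(U\setminus\Delta)$. Let $c$ be the monodromy around $s$ on a general line through $s$. The goal of this section is to show that $c$ alone determines $\Phi_s$.

\begin{proposition}\label{prop:local}
We have $\ker(c-1)=\Phi_s^\perp$ and $\dim\Phi_s\le4$.
\end{proposition}

\begin{proof}
Let $\ell$ be a transverse line close to a general line through $s$. The circle $\ell\cap\partial U$ has monodromy $c$. It divides $\ell$ into an inner disc, which carries the whole monodromy of $U\setminus\Delta$, and an outer disc.

We claim that $V$ has no invariants on the outer disc. Projection from $s$ shows that the monodromy group of that disc is normal in the full monodromy group. So the invariants are $0$ or $V$. In the second case, all points of $\ell\cap\Delta$ lie in $U$. Then $H(\ell)=M$ by Proposition \ref{prop:M}(2), which is false.

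Now let $cz=z$. The circle with coefficient $z$ is a cycle of square zero, and its class lies in $M$. By definiteness the class vanishes. By Mayer--Vietoris, $z$ is then the sum of an invariant of the inner disc and an invariant of the outer disc. Hence $z\in\Phi_s^\perp$. The reverse inclusion is clear.

The inequality is a case of $\delta$-regularity (compare \cite{AF16}), and we include the argument. By Bertini, $\pi^{-1}(\Pi)$ is smooth. So the $n-2$ local equations of $\Pi$ define commuting Hamiltonian vector fields that are independent at every point of $Y=(X_s)_{\rm red}$. Their flows generate a connected commutative algebraic subgroup of $\Aut(Y)$. A closed orbit $A$ of this group is an abelian variety of dimension at least $n-2$. Translating an ample line bundle shows that $\Pic^0(Y)\to\Pic^0(A)$ is onto. Hence $b_1(Y)\ge2n-4$.

Finally, $H^1(Y,\QQ)=H^1(\pi^{-1}(U),\QQ)$ injects into the local invariants of $V^*$. Indeed, a class that vanishes on a smooth fiber comes from $H^1(U\setminus\Delta,\QQ)$, and it vanishes on all meridians because it extends over $\pi^{-1}(U)$. Therefore $\dim\Phi_s^\perp\ge2n-4$.
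\end{proof}

\begin{corollary}\label{cor:kappa}
There is a divisor $\kappa$ of $2^4\cdot3^2\cdot5$ such that, for every $w'\in\Phi_s$,
\[ \kappa w'\in(c-1)\,\ZZ[c]\,w'+\Phi_s^\perp . \]
\end{corollary}

\begin{proof}
By the monodromy theorem, $c$ is quasi-unipotent with Jordan blocks of size at most two. The proposition gives $\Phi_s=(c-1)V$. So the generalized $1$-eigenspace of $c$ on $\Phi_s$ lies in $\ker(c-1)=\Phi_s^\perp$.

Let $f$ be the characteristic polynomial of $c$ on $\Phi_s$ with the factors $x-1$ removed. Then $f(c)w'\in\Phi_s^\perp$, and $f$ is a product of cyclotomic polynomials of total degree at most four. Take $\kappa=f(1)$.
\end{proof}

\section{Short vectors}\label{sec:short}

In this section we compare the vanishing cycles of different components. The linear components first need to be sorted into two kinds.

Let $D\subset\Delta$ be a line, and let $\ell$ be a transverse line close to $D$. Remove from $\ell$ the point $\ell\cap D$ and a disc around each singular point $s$ of $\Delta$ on $D$. What remains lies in a punctured tubular neighborhood of $D$, on which $\Lambda_D$ is a local subsystem of $\Lambda$. Let $\zeta_s$ be its monodromy around the disc at $s$. Then
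\begin{equation}\label{eq:product}
\zeta_s\in\{\pm T^i\},\qquad T\prod_s\zeta_s=1\qquad\text{on }\Lambda_D .
\end{equation}
We call $D$ \emph{twisted} if some $\zeta_s$ differs from both $1$ and $T^{-1}$ on $\Lambda_D$, and \emph{untwisted} otherwise.

For two vanishing cycles $w$ and $w'$, put
\[ \rho(w,w')=\frac{\lcm(\dv w,\dv w')}{\gcd(\dv w,\dv w')} . \]

\begin{proposition}\label{prop:compare}
Let $w,w'$ be vanishing cycles of nonlinear components, and let $D,D'$ be twisted lines. Then
\[ \rho(w,w')\le4,\qquad\rho(w,v_D)\le12,\qquad\rho(v_D,v_{D'})\le36 . \]
Moreover, $\rho(w,v_D)$ has no prime factor $p\ge7$.
\end{proposition}

The rest of the section proves this. We begin with a construction that will be used again in Section \ref{sec:bound}.

Let $\gamma\subset\ell$ bound a disc containing a point of $D$, and join that point to $\gamma$ by an arc. Suppose that the monodromy $c_\gamma$ preserves $\Lambda_D$ and rotates it by $2\psi$, where $0<\psi<180^\circ$. We measure angles in the direction in which $T$ rotates by $2\theta$; in the semistable case $\psi=90^\circ$. For $x\in\Lambda_{D,\RR}$, let $\alpha_x\in H(\ell)_\RR$ be the cycle that runs out along the arc with coefficient $x$, goes around $\gamma$, and returns.

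In total the arc carries $\pm w$, where $w=(c_\gamma-1)x$ and $Q(w)=4Q(x)\sin^2\psi$. The end at $D$ contributes $Q(w)$ to the self-intersection. The end at $\gamma$ contributes $-\langle w,x\rangle=-Q(w)\tan\theta\cot\psi$. Therefore
\begin{equation}\label{eq:norm}
(\alpha_x,\alpha_x)=4\|x\|^2\sin\psi\,\sin(\psi-\theta)\le2\Big(1+\frac1{\cos\theta}\Big)Q(x)\le6\,Q(x) .
\end{equation}

Say that $\alpha\in L$ has \emph{type} $(e,\nu)$ if $\bar\alpha\ne0$, $(\alpha,L)\subset e\ZZ$ and $(\alpha,\alpha)=\nu e$. Then $\nu$ is a positive integer. By Lemma \ref{lem:orbit}, we may construct such vectors on any transverse line.

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item A vanishing cycle $w$ of a nonlinear component gives a vector of type $(\dv w,2)$.
\item A twisted line $D$ gives a vector of type $(\dv v_D,\nu)$ with $\nu\le6$. If $\nu\ne2$, this vector lies in $M$. If $\nu=6$, then $M$ contains a second vector of the same type at an angle of $120^\circ$ to the first.
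\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\ell$ close to a general tangent line of the component. Then $\ell$ meets the component at two points of a small ball, with the same local monodromy. Split both points in the same way. Join corresponding split points by an arc $\alpha$ with coefficient $w$. Its class lies in $L$ by Proposition \ref{prop:M}(2). We have $(\alpha,\alpha)=2\dv w$ and $(\bar\alpha,\bar\alpha)=2Q(w)>0$, and \eqref{eq:divisible} applies.

(2) Choose $s$ with $\zeta_s\neq1,T^{-1}$, and a small ball $U$ around $s$. Take $\ell$ close to $D$ and meeting $D$ inside $U$. The circle $\gamma=\ell\cap\partial U$ acts on $\Lambda_D$ by $\zeta_sT\ne1,T$. So the classes $\alpha_x$ are defined, they lie in $M$, and they are nonzero for $x\ne0$ by \eqref{eq:norm}.

In type $\mathrm I_1$, the class $\alpha_v$ has type $(\dv v,4)$. In type $\mathrm I_k$ with $k\ge2$, let the cycle start and finish at different split points. This gives a lift of $\alpha_v$ of type $(\dv v,2)$.

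In the additive case take $x=b$ or $x=Tb$. Both ends of the cycle have coefficients of the form $\pm T^ib$. After winding suitably around the tiny disc, both can be led to the split point with vanishing cycle $b$. The resulting chain avoids the vertical roots, so its class is $\alpha_x$ itself. By \eqref{eq:divisible} and \eqref{eq:norm}, it has type $(\dv b,\nu)$ with $\nu\le6$. Equality forces $\theta=60^\circ$. In that case $\alpha_b$ and $\alpha_{Tb}$ make an angle of $120^\circ$, because $x\mapsto\alpha_x$ is conformal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $\alpha$ and $\alpha'$ be two of these vectors, of types $(e,\nu)$ and $(e',\nu')$. Put $\rho=\lcm(e,e')^2/ee'$. By Lemma \ref{lem:orbit}, we may move $\alpha$ by an isometry so that $(\alpha,\alpha')\ne0$. This number is divisible by $\lcm(e,e')$, so Cauchy--Schwarz gives $\rho\le\nu\nu'$. The three inequalities follow.

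Now let $\nu=2$, and suppose that a prime $p\ge7$ divides $\rho$. Then $\nu'>2$, so $\alpha'\in M$. Divide the form by $e$. The orbit $R=\mathrm O(L)\alpha$ becomes a simply laced root system whose span contains $M$. The vector
\[ \omega=\frac{e}{\lcm(e,e')}\,\alpha' \]
is a weight of $R$. Its square is $\nu'/\rho\le6/7$, a fraction whose denominator is divisible by $p$. So $\omega$ has nonzero projection to a component of $R$ whose discriminant is divisible by $p$.

That component has type $A_r$ with $p\mid r+1$, and its nonzero weights have square at least $r/(r+1)\ge6/7$. Hence $\nu'=6$, and $\omega$ is a shortest weight of a component $A_6$. The same applies to the second vector in Lemma \ref{lem:short}(2). But the cosine of the angle between two such weights is $0$, $\pm1/6$ or $\pm1$, and never $-1/2$.
\end{proof}

\section{Fixed loci of codimension two}\label{sec:fixed}

An untwisted semistable line does not come with a short vector. The following statement will serve instead.

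\begin{proposition}\label{prop:invariant}
Let $v$ be the vanishing cycle of a semistable component, and let $d\ge4$. Then $v$ is not monodromy invariant modulo $d\Lambda$.
\end{proposition}

\begin{lemma}\label{lem:fixed}
The fixed locus of a symplectic automorphism $g$ of $X$ of finite order $d\ge4$ has no component of codimension two.
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ is such a component. It is smooth, and $g$ acts on its normal bundle with eigenvalues $\xi\ne\xi^{-1}$ of order $d$. So $X/\langle g\rangle$ has transversal $A_{d-1}$ singularities along all of $\Sigma$. Resolving them gives a projective symplectic variety $Y$ with a chain of exceptional divisors $E_1,\dots,E_{d-1}$. The divisors $E_1$ and $E_3$ are disjoint.

Since $h^1(\mathcal O_Y)=0$ and $h^2(\mathcal O_Y)=1$, the Fujiki relation holds on $Y$ \cite[Thm 2]{Sch20}. Let $\eta$ be the pullback of an ample class of $X/\langle g\rangle$. Then $E_i\eta^{2n-1}=0$ and $E_i^2\eta^{2n-2}<0$, so $q(E_i,\eta)=0$ and $q(E_i)<0$. The Fujiki relation makes $E_1^2E_3^2\eta^{2n-4}$ a positive multiple of
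\[ q(E_1)q(E_3)+2q(E_1,E_3)^2>0 . \]
This contradicts $E_1\cap E_3=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:translation}
Translation by a monodromy invariant element of $V/\Lambda$ extends to an element of $\Aut^\circ(X/B)$.
\end{lemma}

\begin{proof}
The element is a torsion section of $P_0$, so it defines a birational automorphism of $X$. Locally over $B_0$ this is a Hamiltonian flow, so it preserves $\sigma$ and acts trivially on $\Tr(X)$. It also fixes the isotropic vector $h$ in the rank two N\'eron--Severi lattice, so it acts trivially on that lattice. A birational automorphism of $X$ fixing an ample class is biregular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariant}]
Otherwise translation by $v/d$ is a symplectic automorphism of order $d$. Over a general point of the component, $v/d$ specializes into the torus $\mathbb G_m$ of the N\'eron model. This torus fixes the double locus of the fiber, which is a union of abelian varieties of dimension $n-1$. These double loci sweep out a subvariety of codimension two, contrary to Lemma \ref{lem:fixed}.
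\end{proof}

\section{The bound on divisibilities}\label{sec:bound}

We now prove Theorem \ref{thm:div}. If $\Delta$ contains no line, then $\rho(w,w')\le4$ for all vanishing cycles. So of any two divisibilities, one divides the other. The smallest is $1$ by Lemma \ref{lem:generate}. Hence they all lie in $\{1,3\}$ or all lie in $\{1,2,4\}$.

In general, fix a prime $p$, and call $\ord_p\dv(x)$ the \emph{level} of $x$. Put
\[ \epsilon=5\quad\text{if }p\le5,\qquad\epsilon=0\quad\text{if }p\ge7 . \]
We must show that every vanishing cycle has level at most $6\epsilon$. By \eqref{eq:ab}, the level of $a$ is at most that of $b$, and the two differ by at most $\epsilon$.

We will use the following observation. Let $D$ be an untwisted semistable line, so that every $\zeta_s$ equals $1$. Take $\ell$ close to $D$, and choose a distinguished system of paths on $\ell$ that stay near $D$ until they reach the balls around the points $s$. Then $v$ is the vanishing cycle of $D$ in each of these balls, and
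\begin{equation}\label{eq:observation}
\text{every other vanishing cycle of the system lies in some }\Phi_s .
\end{equation}
The local monodromies of the system generate the monodromy group. The lattice spanned by its vanishing cycles is stable under them, so it equals $\Lambda$ by Lemma \ref{lem:generate}.

\subsection{The case of a nonlinear component}
Assume that $\Delta$ has a nonlinear component, and let $i$ be the level of one of its vanishing cycles. By Proposition \ref{prop:compare}, the vanishing cycles of all nonlinear components have level in $[i-\epsilon,i+\epsilon]$. So do the cycles $v_D$ of all twisted lines. The next lemma handles the untwisted lines.

\begin{lemma}\label{lem:estimate}
Let $D\subset\Delta$ be a line and $s\in D$ a singular point of $\Delta$ with $\zeta_sT=1$ on $\Lambda_D$. If $w\in\Lambda_D$ and $w'\in\Phi_s\cap\Lambda$ have levels $j$ and $j'$, then
\[ \ord_p\langle w,w'\rangle\ge\max(i,j)+\max(i,j')-i-2\epsilon . \]
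\end{lemma}

\begin{proof}
By Corollary \ref{cor:kappa}, we have $\kappa\langle w,w'\rangle=\langle(c^{-1}-1)w,x\rangle$ for some $x\in\ZZ[c]w'$. Here $\ord_p\kappa\le\epsilon$, and $x$ is zero or has level at least $j'$.

In $\pi_1(U\setminus\Delta)$, kill the meridians of the nonlinear components. The quotient is the fundamental group of the complement of the linear components through $s$. In it, the loops defining $c$ and $\zeta_sT$ both become the central class of a Hopf circle. Hence $c^{-1}w=gw$, where $g$ is a product of maps $t_z^{\pm1}$ and each $z$ is a vanishing cycle of a nonlinear component.

Telescoping writes $\langle(g-1)w,x\rangle$ as a sum of terms
\[ \pm\frac{\langle z,w''\rangle\langle z,x\rangle}{\dv z}, \]
in which $w''$ has level $j$. If $z$ has level $i'$, such a term has order at least $\max(i',j)+\max(i',j')-i'$. Replacing $i'$ by $i$ changes this quantity by at most $|i'-i|\le\epsilon$.
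\end{proof}

Let $D$ be an untwisted additive line. By \eqref{eq:product}, some $\zeta_s$ equals $T^{-1}$. Apply the lemma to $w=b$ and $w'=a$. The level $j$ of $b$ equals $\ord_p\langle b,a\rangle$, so
\[ i-2\epsilon\le j\le i+3\epsilon . \]
Next let $D$ be an untwisted semistable line whose vanishing cycle $v$ has level $j$. The lemma and \eqref{eq:observation} show that every number in $\langle v,\Lambda\rangle$ has order at least $i-2\epsilon$. So $j\ge i-2\epsilon$.

Every vanishing cycle therefore has level at least $i-3\epsilon$. One of them has level zero by Lemma \ref{lem:generate}, so $i\le3\epsilon$. This gives the bound $6\epsilon$ for all components except the untwisted semistable lines.

For such a line, let $w'$ be a vanishing cycle as in \eqref{eq:observation}, of level $j'$. The lemma now gives $\ord_p\langle v,w'\rangle\ge j+j'-5\epsilon$. If $j>6\epsilon$, this means that
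\[ t_{w'}(v)\equiv v\pmod{p^{\,j-5\epsilon}\Lambda},\qquad p^{\,j-5\epsilon}\ge4 . \]
Then $v$ is monodromy invariant modulo $p^{j-5\epsilon}\Lambda$, contrary to Proposition \ref{prop:invariant}. Hence $j\le6\epsilon$.

\subsection{The case of a line arrangement}
Assume that every component of $\Delta$ is a line. At each singular point $s$, the element $c$ is central in the local monodromy group, and it acts on $\Lambda_D$ by $\zeta_sT$. If this action is trivial, then $\Lambda_D\subset\Phi_s^\perp$ by Proposition \ref{prop:local}.

This cannot happen for an additive line, because $\Lambda_D$ is nondegenerate. For a semistable line it cannot happen at every $s$, by \eqref{eq:observation}. So all lines are twisted. Proposition \ref{prop:compare} and Lemma \ref{lem:generate} then bound all levels by $2\epsilon$ when $p\le5$.

Now let $p\ge7$. All primitive vectors of $\Lambda_D$ have the same level, which we call the level of $D$.

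\begin{lemma}\label{lem:orthogonal}
Let $D$ and $D'$ be lines through $s$ of different levels. Let $\ell$ be a transverse line close to $s$. Transport $\Lambda_D$ and $\Lambda_{D'}$ to a point of $\gamma=\ell\cap\partial U$ along disjoint arcs in $\ell\cap U$. Then $\Lambda_D\perp\Lambda_{D'}$.
\end{lemma}

\begin{proof}
The claim is clear if $c$ is trivial on one of the two lattices, or has different eigenvalues on them. So assume that $c$ rotates them by angles $2\psi$ and $2\psi'$ with $\sin\psi=\sin\psi'>0$.

For $x\in\Lambda_{D,\RR}$ and $x'\in\Lambda_{D',\RR}$, form the classes $\alpha_x,\alpha_{x'}\in M_\RR$, using two parallel copies of $\gamma$. They meet only where one arc crosses the other circle. Hence $(\alpha_x,\alpha_{x'})=\pm\langle x,c^r(c-1)x'\rangle$ for some fixed integer $r$. The map $c^r(c-1)$ multiplies lengths by $2\sin\psi$. So Cauchy--Schwarz and \eqref{eq:norm} give
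\[ |\langle x,x'\rangle|\le2\,\|x\|\,\|x'\|\qquad\text{for all }x,x' . \]

Let $T'$ be the monodromy around $D'$. By \eqref{eq:dualnorm}, the maps $T'-1:\Lambda_D\to\Lambda_{D'}$ and $T-1:\Lambda_{D'}\to\Lambda_D$ have operator norm at most $2$. The one whose source has the higher level is divisible by $p$. So $(T-1)(T'-1)$ is an endomorphism of $\Lambda_D$ of norm at most $4$ that is divisible by $p$. It kills the shortest vectors, and these generate $\Lambda_D$.

Thus $(T'-1)x\perp\Lambda_D$ for every $x\in\Lambda_D$. In particular $Q((T'-1)x)=\langle(T'-1)x,x\rangle=0$. Hence $T'x=x$, which means that $x\perp\Lambda_{D'}$.
\end{proof}

Suppose that two levels occur. Write $\Delta=\Delta_1\cup\Delta_2$, where $\Delta_1$ consists of the lines of one level, and work in a general affine chart. We use the theorem of Oka and Sakamoto \cite{OS78}: if affine plane curves of degrees $e_1$ and $e_2$ meet in $e_1e_2$ distinct points, then the fundamental group of the complement of their union is the product of the fundamental groups of their complements.

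Translate $\Delta_2$ by a small general vector. This changes the topology only inside the small balls $U$ around the points of $\Delta_1\cap\Delta_2$. There the fundamental group becomes $\pi_1(U\setminus\Delta_1)\times\pi_1(U\setminus\Delta_2)$. The local monodromy representation factors through this product, by Lemma \ref{lem:orthogonal} and the centrality of $c$. So $\Lambda$ extends to the complement of the new arrangement, with the same monodromy on a general line.

By the same theorem, every local monodromy $T$ around $\Delta_1$ now commutes with every local monodromy $T'$ around $\Delta_2$. Since $V$ is irreducible, we can choose them so that $\Lambda_D$ and $\Lambda_{D'}$ are not orthogonal. Then
\[ 0\ne(T'-1)\Lambda_D\subset\Lambda_D\cap\Lambda_{D'} , \]
which is impossible for lines of different levels. So only one level occurs, and it is zero by Lemma \ref{lem:generate}. This completes the proof of Theorem \ref{thm:div}. \qed

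\section{The dual Lagrangian fibration}\label{sec:dual}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $\pi$ be generic, and let $N$ be a common multiple of the divisibilities, as given by Theorem \ref{thm:div}. For $x\in\Lambda^*$ and a vanishing cycle $w$, we have
\[ t_w(Nx)-Nx=\frac{N}{\dv w}\,\langle w,x\rangle\,w\in\Lambda . \]
So the monodromy acts trivially on $NK_0$, and Lemma \ref{lem:translation} gives $NK_0\subset\Aut^\circ(X/B)$.

Now let $\pi$ be arbitrary. It deforms over the locus where $h$ remains of type $(1,1)$ \cite{Mat16}, and generic fibrations are dense in that locus. Over a small ball in the locus, the groups $\Aut^\circ(X/B)$ form a constant group that acts by translations. The groups $NK_0$ form a finite \'etale subgroup of the total abelian scheme \cite[Thm 2.3 and \S3.3]{Kim21}. The base of that abelian scheme is connected, so an inclusion between these subgroups at one point holds everywhere. This proves (1).

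A limit of hyperplanes contained in the discriminants is again contained in the discriminant. So the hypothesis of (3) passes to nearby fibrations, and (3) follows in the same way.

The properties of $X/G$ in (2) hold for the quotient by any group of $H^2$-trivial automorphisms \cite[Appendix B]{Kim21}. Finally, $\check X_0=(X_0/G)/(K_0/NK_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Here $NK_0=K_0$, so the conjecture holds and $X/K_0$ compactifies $\check X_0$. Every nontrivial $g\in K_0$ has order at least $7$. Its fixed locus varies smoothly under deformation, so it has codimension at least four by Lemma \ref{lem:fixed}. Hence $X/K_0$ is a primitive symplectic orbifold, and in particular it is $\QQ$-factorial and terminal \cite[Appendix B]{Kim21}.

The holomorphic Lefschetz number of $g$ is $n+1$, so $g$ has a fixed point. If $K_0\ne0$, the quotient is therefore singular. A singular $\QQ$-factorial terminal variety has no crepant resolution.
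\end{proof}

\begin{thebibliography}{FWZ26}

\bibitem[AF16]{AF16} D.~Arinkin and R.~Fedorov, \emph{Partial Fourier--Mukai transform for integrable systems with applications to Hitchin fibration}, Duke Math. J. \textbf{165} (2016), 2991--3042.

\bibitem[Bry86]{Bry86} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem[Del80]{Del80} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[DGS09]{DGS09} R.~Donagi, P.~Gao and M.~Schulz, \emph{Abelian fibrations, string junctions, and flux/geometry duality}, J. High Energy Phys. (2009), no.~4, 119.

\bibitem[FWZ26]{FWZ26} J.~Fu, S.~Wang and Z.~Zheng, \emph{Hyperk\"ahler fourfolds with $b_2=23$ are of $K3^{[2]}$ type}, arXiv:2612.04197.

\bibitem[HO09]{HO09} J.-M.~Hwang and K.~Oguiso, \emph{Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration}, Amer. J. Math. \textbf{131} (2009), 981--1007.

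\bibitem[Kim21]{Kim21} Y.-J.~Kim, \emph{The dual Lagrangian fibration of known hyper-K\"ahler manifolds}, arXiv:2109.03987.

\bibitem[Kim26]{Kim26} Y.-J.~Kim, \emph{Kodaira-type classification of singular fibers of some minimal abelian fibrations}, arXiv:2603.02347.

\bibitem[KOS26]{KOS26} Y.-J.~Kim, K.~Oguiso and E.~Shinder, \emph{Obstructions for codimension one multiple fibers of Lagrangian and Calabi--Yau fibrations}, arXiv:2608.10102.

\bibitem[KV26]{KV26} L.~Kamenova and M.~Verbitsky, \emph{Lagrangian fibrations on hyperk\"ahler manifolds have no multiple fibers in codimension one}, arXiv:2609.14804.

\bibitem[Mat00]{Mat00} D.~Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. \textbf{7} (2000), 389--391.

\bibitem[Mat05]{Mat05} D.~Matsushita, \emph{Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer. J. Math. \textbf{127} (2005), 243--259.

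\bibitem[Mat16]{Mat16} D.~Matsushita, \emph{On deformations of Lagrangian fibrations}, K3 surfaces and their moduli, Progr. Math. \textbf{315}, Birkh\"auser, 2016, 237--243.

\bibitem[MT07]{MT07} D.~Markushevich and A.~Tikhomirov, \emph{New symplectic $V$-manifolds of dimension four via the relative compactified Prymian}, Internat. J. Math. \textbf{18} (2007), 1187--1224.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint, 2026.

\bibitem[OS78]{OS78} M.~Oka and K.~Sakamoto, \emph{Product theorem of the fundamental group of a reducible curve}, J. Math. Soc. Japan \textbf{30} (1978), 599--602.

\bibitem[Sac24]{Sac24} G.~Sacc\`a, \emph{Compactifying Lagrangian fibrations}, preprint, 2024.

\bibitem[Sch20]{Sch20} M.~Schwald, \emph{Fujiki relations and fibrations of irreducible symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Art.~7.

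\bibitem[Zuc79]{Zuc79} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.

\end{thebibliography}
\end{document}
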